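\documentclass[12pt]{iopart}
\begin{document}

\title{Self-averaging and criticality: Limit laws for peak heights and pseudocritical temperatures in the 2d random bond Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, via the renormalization group (RG), the asymptotic joint distribution of the heights and positions of the sample-dependent maxima of the 2d random bond Ising model on an $L\times L$ torus. We find that the susceptibility maximum is self-averaging, contrary to what has been inferred from simulations. Its relative variance is of order $(\ln L)^{-2}$, the square of that at the bulk critical temperature, and its limit law is not Gaussian. The pseudocritical temperatures are Gaussian, with a variance proportional to $L^{-2}$ and no logarithmic factor. For a periodically repeated sample we obtain closed forms. The susceptibility amplitude follows the reflected Bramwell-Holdsworth-Pinton (BHP) law with relative variance $49G/(192\ln^{2}L)$, where $G$ is Catalan's constant. The variance of the critical temperature has the universal correction factor $1-1/(4\ln L)$.
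\end{abstract}

\vspace{2pc} \noindent{\it Keywords}: Classical phase transitions (Theory), Finite-size scaling, Renormalization group, Disordered systems (Theory)
\maketitle

\section{Introduction}
\label{sec:1}

At a critical point, two samples of a disordered system need not behave alike, however large they are. Wiseman and Domany~\cite{WD95} and Aharony and Harris~\cite{AH} tied this possibility to the Harris criterion~\cite{harris}. At the bulk critical temperature $T_c$, the relative variance of a singular quantity tends to a constant if the pure specific heat exponent $\alpha_p$ is positive, and decays as $L^{\alpha_p/\nu_p}$ if it is negative. The variance of the pseudocritical temperatures scales as $L^{-n}$, with $n=2/\nu$ in the first case and $n=d$ in the second. The 2d Ising model has $\alpha_p=0$, so logarithms may enter both laws.

Simulations often record the maximum of each sample's own curve. Fytas and Malakis~\cite{FM08} did so for the random bond Ising and superantiferromagnetic (SAF) models with $20\le L\le120$. For the Ising model they found $n=1.98(3)$ and concluded that the relative variance of the susceptibility maximum has a non-zero limit. They later reached the same conclusion on the triangular lattice~\cite{FM10}. For site dilution, Tomita and Okabe~\cite{TO} found $n\approx2$ and a decreasing relative variance of the magnetization at the sample-dependent temperature. The idea that a sample-dependent shift of the temperature removes much of the scatter is due to references~\cite{WD95,PSZ,WD98,BPB}.

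Analytical work on the 2d model has dealt with a temperature common to all samples. In that setting Hasenbusch \etal~\cite{HPPV} showed that the relative variance of the susceptibility decays as $1/\ln L$. Dotsenko \etal~\cite{DHDW} obtained the distribution of the energy, and found that the singular specific heat does not fluctuate at leading order. Recent mathematical preprints establish the quenched convergence of critical interfaces at weak disorder and, conditionally, the logarithmic growth of the relative second moment of the spin correlation~\cite{OAI}. To our knowledge, neither the statistics of the maxima nor the logarithmic corrections to the width of the pseudocritical temperatures have been derived.

In the present paper we derive both. The argument is a field-theoretic derivation within the accepted RG description of the model, and is not a mathematical proof. Since the coupling flows to zero, its leading terms are asymptotically exact within that description. Section~\ref{sec:2} defines the model, lists the inputs and states the results. Section~\ref{sec:3} contains the calculation and a comparison with published data. Our conclusions are in Section~\ref{sec:4}.

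\section{Model and theoretical aspects of self-averaging}
\label{sec:2}

We consider the Hamiltonian
\begin{equation}
\mathcal{H}=-\sum_{<i,j>}J_{ij}S_iS_j,\qquad S_i=\pm1,
\end{equation}
on an $L\times L$ square lattice with periodic boundary conditions. The bonds are independent and positive, with mean $1$ and variance $\sigma^2$. Reference~\cite{FM08} uses $J_{ij}=1\pm1/4$. We write $[\ldots]_{av}$ for the disorder average and $R_X=\mathrm{Var}(X)/[X]_{av}^2$.

The susceptibility is $\chi=(\langle M^2\rangle-\langle|M|\rangle^2)/(TL^2)$, and $C$ is the specific heat per site. In sample $i$ their maxima are $\chi^{max}$ and $C^{max}$, and $T_c(i,L)$ denotes the position of either one.

A sample may also be used as a supercell and repeated over the plane, as in reference~\cite{ZGC}. The resulting model has a true critical temperature $T_c^{s}(i,L)$. Just above it,
\begin{equation}
C\simeq-A_i\ln t,\qquad \chi\simeq\Gamma_i\,t^{-7/4},\qquad t=T/T_c^s-1 .
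\end{equation}

The calculation rests on the following standard inputs.

\begin{itemize}

\item Near $T_c$ the model is a Majorana fermion with Dirac operator $\gamma\cdot\partial+m(x)$~\cite{DD,shalaev,shankar}, where
\begin{equation}
m(x)=\kappa(T_c-T)+\eta(x),\qquad [\eta(x)\eta(x')]_{av}=\pi g_0\,\delta(x-x').
\end{equation}
All other effects of the disorder are suppressed by powers of $L$. For weak disorder, $m=2(\delta K_h+\delta K_v)$ in terms of the horizontal and vertical reduced couplings $K=J/T$. Hence $\kappa=4/T_c^2$ and $\pi g_0=8\sigma^2/T_c^2$.

\item The replicated theory is renormalizable. With $l=\ln L$, the coupling $g$ and the mass renormalization $Z$ obey~\cite{HPPV,shalaev,ludwig}
\begin{equation}
\label{eq:flow}
\frac{dg}{dl}=-g^2+O(g^3),\qquad \frac{d\ln Z}{dl}=-\frac g2+O(g^2),
\end{equation}
and the spin has no anomalous dimension at order $g$. Thus
\begin{equation}
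\label{eq:Z}
g\simeq1/\ln L,\qquad Z^2=z\,g\,[1+O(g)],
\end{equation}
with a constant $z$, and the spin normalization has a finite limit. We assume that the model lies in the basin of $g=0$. As usual, we neglect contributions that are smaller than every power of $g$.

\item The pure finite-size scaling functions of $\chi$ and $C$ each have a single non-degenerate maximum, at a universal value $y^*$ of $mL$. For $C$ the maximum is at $T/T_c-1=0.3603/L$~\cite{FF}, so that $y^*=-4K_c\times0.3603=-0.635$.

\end{itemize}

Let $\xi_k$, $k\in2\pi\mathbf{Z}^2$, be the Fourier modes of a unit white noise on the unit torus. The mode $\xi_0$ is a standard Gaussian. The $|\xi_k|^2$ are independent unit exponentials, one for each pair $\pm k\ne0$, and they are independent of $\xi_0$. Below, $g=g(L)$, random remainders are measured in root mean square, and equalities between random variables hold in joint distribution. Our results are as follows.

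\begin{itemize}

\item The positions of the maxima obey
\begin{equation}
\label{eq:pos}
T_c(i,L)=T_c+\frac{\sqrt{V_\infty}}{L}\left[\xi_0-\frac{y^*}{\sqrt{\pi g}}+O(g^{1/2})\right].
\end{equation}
The constant $V_\infty$ and the variable $\xi_0$ are the same for $\chi$ and $C$. Thus $L^2\,\mathrm{Var}\,T_c(i,L)\to V_\infty$, although the mean shift is of order $(\ln L)^{1/2}/L$.

\item The height of the susceptibility maximum obeys
\begin{eqnarray}
\label{eq:height}
\frac{\chi^{max}}{[\chi^{max}]_{av}}-1=\pi g\sum_{k\ne0}\lambda_k\,(|\xi_k|^2-1)+O(g^{3/2}),\\
\label{eq:R}
R_{\chi^{max}}=Bg^2+O(g^3)\simeq\frac{B}{\ln^2L},\qquad B=2\pi^2\sum_{k\ne0}\lambda_k^2<\infty .
\end{eqnarray}
The $\lambda_k$ are universal response coefficients of the pure model, defined in equation~(\ref{eq:F}). The height is asymptotically independent of the position.

\item The specific heat maximum has a law of the same form, with the explicit coefficients $\lambda_k^C$ of equation~(\ref{eq:lamC}), and
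\begin{equation}
\label{eq:RC}
R_{C^{max}}\simeq\frac{8\pi^4\sum_{k\ne0}(\lambda_k^C)^2}{(\ln L)^4(\ln\ln L)^2}.
\end{equation}

\item For the supercell, $A_i$ follows the BHP law~\cite{BHP} and $\Gamma_i$ its mirror image. With $G=0.91597\ldots$,
\begin{eqnarray}
\label{eq:amp}
R_{A}\simeq\frac{G}{3\ln^2L},\qquad R_{\Gamma}\simeq\frac{49\,G}{192\ln^2L},\\
\label{eq:V}
L^2\,\mathrm{Var}\,T_c^s(i,L)=V_\infty\left[1-\frac g4+O(g^2)\right].
\end{eqnarray}

\end{itemize}

\section{Calculation and results}
\label{sec:3}

We begin with an exact lattice observation that displays the mechanism. Let the $\ln J_{ij}$ be Gaussian with variance $\sigma_\ell^2$, and let $\bar\ell$ be their mean over the $2L^2$ bonds. Then $\bar\ell$ is independent of the differences $\ln J_{ij}-\bar\ell$. The quantities $T\chi$ and $C$ depend only on the ratios $J_{ij}/T$, so a change of $\bar\ell$ merely rescales the temperature axis. The heights of their maxima are therefore independent of $\bar\ell$. In contrast, $\ln T_c(i,L)$ is $\bar\ell$ plus an independent variable. Its variance is at least $\sigma_\ell^2/(2L^2)$, a version of the bound of Chayes \etal~\cite{CCFS}. In the scaling limit, the uniform component of the random mass plays the role of $\bar\ell$ for every bond distribution.

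A maximum depends on the whole curve, so we need the joint law of an observable at several temperatures. Its joint moments are obtained with one group of replicas per temperature, the size of each group being sent to zero. By permutation symmetry, the mass of replica $a$ renormalizes to $Zm_a+Z'\sum_bm_b$ (see reference~\cite{DHDW} for the one-loop form). The sum vanishes in our limit, so all temperatures flow with the same $Z$ and $g$. At $l=\ln L$ the moments are those of a single sample on the unit torus, with mass
\begin{equation}
\label{eq:y}
y+\sum_{k\ne0}m_ke^{ik\cdot x},\qquad m_k=\sqrt{\pi g}\,\xi_k,\qquad y=\kappa LZ(T_c-T)+m_0 .
\end{equation}
They are to be evaluated in renormalized perturbation theory. The temperature and the uniform mode enter only through $y$.

Write $\ln\chi=\frac74\ln L+\mathrm{const}+F$, where $F$ is the functional of the mass field defined by the pure theory. A translation by $a$ multiplies $m_k$ by $e^{ik\cdot a}$ and leaves $F$ unchanged. Hence $F$ has no term linear in $m_k$ for $k\ne0$, and its quadratic term is diagonal:
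\begin{equation}
\label{eq:F}
F=f(y)+\sum_{k\ne0}\lambda_k(y)\,|m_k|^2+O(m^3).
\end{equation}
Here $f$ is the logarithm of the pure scaling function, and we set $\lambda_k=\lambda_k(y^*)$.

To control the sum in equation~(\ref{eq:F}) we need the action of short waves on long ones. Let $\mathcal{G}(q)=(y-i\gamma\cdot q)/(q^2+y^2)$ be the fermion propagator. Eliminating the components with momenta $p+k$ from the Dirac equation leaves, at momentum $p$, the operator
\begin{equation}
\label{eq:schur}
D(p)=i\gamma\cdot p+y-\sum_{k\ne0}|m_k|^2\,\mathcal{G}(p+k)+O(m^3).
\end{equation}
We expand for $|p|,|y|\ll|k|$. The term $\gamma\cdot k/k^2$ cancels between $k$ and $-k$, and we obtain
\begin{eqnarray}
\label{eq:eff}
D(p)=i\gamma_a(\delta_{ab}+h_{ab})p_b+y\,(1-s),\\
s=\sum_{k\ne0}\frac{|m_k|^2}{k^2},\qquad h_{ab}=\sum_{k\ne0}|m_k|^2\,\frac{k^2\delta_{ab}-2k_ak_b}{k^4}.\nonumber
\end{eqnarray}
The modulation thus rescales the mass and shears the coordinates. Since $h$ is traceless, the shear preserves area. At the bare level $[s]_{av}=\frac12g_0\ln L$, which reproduces $Z$ in equation~(\ref{eq:flow}) and checks our normalization of $g$.

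The modulation may also change the spatial average of the spin normalization. By translation and rotation invariance and dimensional analysis, this average is multiplied by $1+c_\sigma s$, with a pure number $c_\sigma$. Averaging over the disorder identifies $c_\sigma g/2$ with the one-loop anomalous dimension of the spin, up to sign. Therefore $c_\sigma=0$.

A mode with large $|k|$ thus changes the theory at distances beyond $1/|k|$ by a relative amount of order $|m_k|^2/k^2$. Pairs of spins closer than $1/|k|$ supply only a fraction $|k|^{-7/4}$ of $\langle M^2\rangle$, and their relative change is also of order $|m_k|^2/k^2$. It follows that
\begin{equation}
\label{eq:tail}
\lambda_k(y)=O(k^{-2}).
\end{equation}
The mean of the quadratic term in equation~(\ref{eq:F}) diverges at most logarithmically, and this divergence is removed by the non-random one-loop counterterm. Its variance involves $\sum_k\lambda_k^2$, which converges. The renormalized expansion is therefore
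\begin{eqnarray}
\label{eq:ren}
F=f(y)+\pi g\,[\,c(y)+Q(y)\,]+O(g^{3/2}),\\
Q(y)=\sum_{k\ne0}\lambda_k(y)(|\xi_k|^2-1),\nonumber
\end{eqnarray}
with a finite non-random function $c$.

At the bulk critical temperature $y=\sqrt{\pi g}\,\xi_0$. The first term of equation~(\ref{eq:ren}) then dominates, and $R_\chi(T_c)\simeq\pi f'(0)^2g$, which is the law of reference~\cite{HPPV}.

Maximizing over $T$ is the same as maximizing over $y$, and this eliminates $\xi_0$. Since $f'(y^*)=0$ and $f''(y^*)<0$, the maximum lies at
\begin{equation}
\label{eq:ymax}
y_i^*=y^*-\pi g\,\frac{c'(y^*)+Q'(y^*)}{f''(y^*)}+O(g^{3/2}).
\end{equation}
Its height is $f(y^*)+\pi g[c(y^*)+Q(y^*)]+O(g^{3/2})$, which gives equation~(\ref{eq:height}). Each pair $\pm k$ contributes $(2\lambda_k)^2$ to the variance of $Q$. The term of order $g^{3/2}$ is odd in $\xi$ and so is uncorrelated with $Q$. This gives equation~(\ref{eq:R}). The characteristic function of $Q(y^*)$ is
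\begin{equation}
\label{eq:char}
\prod_{\pm k}\frac{e^{-2i\omega\lambda_k}}{1-2i\omega\lambda_k},
\end{equation}
so the limit law is not Gaussian. The amplitude $B$ could vanish only if every $\lambda_k$ did, and the decay would then be faster still.

For the position we set $y=y_i^*$ in equation~(\ref{eq:y}) and solve for $T$:
\begin{equation}
T_c(i,L)-T_c=\frac{\sqrt{\pi g}\,\xi_0-y^*+O(g)}{\kappa LZ}.
\end{equation}
By equation~(\ref{eq:Z}), the factors $\sqrt g$ and $Z$ cancel in the term containing $\xi_0$. This gives equation~(\ref{eq:pos}), with $V_\infty=\pi/(\kappa^2z)$. For weak disorder $z\simeq1/g_0$, so that $V_\infty\simeq\sigma^2T_c^2/2$. The ratio of the width to the mean shift is $\sqrt{\pi g}/|y^*|$, whatever the disorder strength. For the specific heat maximum it is asymptotically $2.79/\sqrt{\ln L}$.

Turning to the specific heat, we can make the coefficients explicit. The pure partition function is $\mathcal{Z}=\frac12\sum_\nu D_\nu$, where $\nu$ labels the four periodic or antiperiodic boundary conditions of the fermion~\cite{FF}. With a common regularization, $D_\nu=\prod_{p}(p^2+y^2)^{1/2}$ over the momenta allowed by $\nu$, and the factor with $p=0$ is read as $y$. Expanding $\ln D_\nu=\frac12\mathrm{Tr}\ln(\gamma\cdot\partial+m)$ gives the second-order term $\frac12\sum_{k\ne0}|m_k|^2\Pi_\nu(k,y)$, where
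\begin{equation}
\Pi_\nu(k,y)=\sum_p\frac{p\cdot(p+k)-y^2}{(p^2+y^2)\,[(p+k)^2+y^2]}.
\end{equation}
The coefficient of $|m_k|^2$ in $\partial_y^2\ln\mathcal{Z}$ at the maximum is therefore
\begin{equation}
\label{eq:lamC}
\lambda_k^C=\frac12\,\frac{\partial^2}{\partial y^2}\left.\frac{\sum_\nu D_\nu\Pi_\nu(k,y)}{\sum_\nu D_\nu}\right|_{y=y^*}.
\end{equation}
The ultraviolet divergence of $\Pi_\nu$ is independent of $y$ and $\nu$, and drops out.

Lengths between $1/|k|$ and $1$ contribute $(2\pi)^{-1}\ln|k|$ to $\partial_y^2\ln\mathcal{Z}$. By equation~(\ref{eq:eff}), a mode with large $|k|$ multiplies this contribution by $1-2|m_k|^2/k^2$. Hence $\lambda_k^C\simeq-\ln|k|/(\pi k^2)$, and $\sum_k(\lambda^C_k)^2$ is finite and positive. Including the additive renormalization, we have
\begin{equation}
C\simeq\kappa^2T_c^2\left[\frac1{2\pi}\int^{\ln L}Z^2\,dl+Z^2\,\partial_y^2\ln\mathcal{Z}\right].
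\end{equation}
The first term in the bracket is not random, and grows as $(z/2\pi)\ln\ln L$. Repeating the steps from equation~(\ref{eq:ren}), the second term fluctuates at its maximum by $zg\cdot\pi g\sum_{k\ne0}\lambda_k^C(|\xi_k|^2-1)$. The ratio of the two gives equation~(\ref{eq:RC}).

For the supercell the momentum $p$ is continuous, and the critical singularities come from $p,y\to0$. Equation~(\ref{eq:eff}) then applies to all modes $k\ne0$. The long-distance theory is the pure one with mass $y(1-s)$, in sheared coordinates. An area-preserving shear changes neither the free energy density nor the integral of the spin correlation, and $c_\sigma=0$. The singular free energy scales as the square of the mass times its logarithm, and $\chi$ as the power $-7/4$ of the mass. Up to non-random terms and terms of order $g^{3/2}$, we therefore have
\begin{equation}
\label{eq:AG}
\ln A_i=-2\,\delta s,\qquad\ln\Gamma_i=\frac74\,\delta s,\qquad
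\delta s=\frac{g}{4\pi}\sum_{j\in\mathbf{Z}^2\setminus\{0\}}\frac{|\xi_{2\pi j}|^2-1}{j^2}.
\end{equation}
The variable $-\delta s$ has the form of the magnetization fluctuation of the spin-wave XY model, whose law is the BHP distribution~\cite{BHP}. The lattice sum is $\sum_{j\ne0}|j|^{-4}=4\zeta(2)G=2\pi^2G/3$, so that
\begin{equation}
\mathrm{Var}\,\delta s=\frac{g^2}{16\pi^2}\cdot2\cdot\frac{2\pi^2G}{3}=\frac{G}{12}\,g^2 .
\end{equation}
Multiplying by $4$ and by $49/16$ gives equation~(\ref{eq:amp}).

The supercell is critical when the mass term of $D(0)$ vanishes. By equation~(\ref{eq:eff}) this happens at $y=0$ through second order, so we need the third. At $p=y=0$ the cubic term of equation~(\ref{eq:schur}) is
\begin{equation}
\sum m_{q_1}m_{q_2}m_{q_3}\,\frac{(\gamma\cdot q_3)(\gamma\cdot q_1)}{q_1^2q_3^2},
\end{equation}
summed over non-zero $q_1,q_2,q_3$ with $q_1+q_2+q_3=0$. Symmetrizing in $q_1$ and $q_3$ replaces the numerator by $q_1\cdot q_3=(q_2^2-q_1^2-q_3^2)/2$. Full symmetrization and Heron's formula then give the kernel
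\begin{equation}
\phi=\frac{\sum_aq_a^4-2\sum_{a<b}q_a^2q_b^2}{6\,q_1^2q_2^2q_3^2}
=-\frac23\,\frac{(q_1\times q_2)^2}{q_1^2q_2^2q_3^2}=-\frac{2\sin^2\theta}{3\,q_1^2}.
\end{equation}
Here $\theta$ is the angle opposite to $q_1$ in the triangle formed by the momenta. This symmetrization is Melnikov's identity for the Cauchy kernel~\cite{melnikov}. The kernel vanishes for collinear momenta, as it must, because a layered model is critical exactly when its mean mass is zero.

The critical value of $y$ is thus $-\sum\phi\,m_{q_1}m_{q_2}m_{q_3}$. It is independent of $m_0$. It also has no self-contractions, since a contraction would force the third momentum to vanish. In bare perturbation theory its variance is therefore $3!\,(\pi g_0)^3\sum\phi^2$.

To evaluate the logarithmic part of this sum, fix $q_1$ and let $\theta_2,\theta_3$ be the other two angles of the triangle. On each side of $q_1$ we have $d^2q_2=q_1^2\sin\theta_2\sin\theta_3\sin^{-3}\theta\,d\theta_2\,d\theta_3$. The product of the three sines equals one quarter of the sum of the sines of the doubled angles. Hence
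\begin{equation}
\int d^2q_2\,\phi^2=\frac{4}{9q_1^2}\cdot2\cdot\frac34\int_0^\pi(\pi-\theta)\sin2\theta\,d\theta=\frac{\pi}{3q_1^2}.
\end{equation}
The remaining integral is $\int d^2q_1/q_1^2=2\pi\ln L$, and the two momentum sums supply a factor $(2\pi)^{-4}$. The variance of the cubic term is then $\frac14\pi g_0^3\ln L$. Adding the variance $\pi g_0$ of $m_0$, we find for $V(L)=L^2\,\mathrm{Var}\,T_c^s$
\begin{equation}
\label{eq:bare}
V(L)=\frac{\pi g_0}{\kappa^2}\left[1+\frac{g_0^2}{4}\,(\ln L+\mathrm{const})+O(g_0^3)\right].
\end{equation}
By equation~(\ref{eq:y}), $V$ equals $Z^{-2}$ times a function of $g(L)$. Its logarithmic derivative is thus a function of $g(L)$ alone, and equation~(\ref{eq:bare}) fixes the first term:
\begin{equation}
\label{eq:neff}
\frac{d\ln V}{d\ln L}=\frac{g^2}{4}+O(g^3).
\end{equation}
Integrating with equation~(\ref{eq:flow}) gives equation~(\ref{eq:V}).

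The coefficient $1/4$ can be checked independently. The random bond Potts model with small $\alpha_p>0$ has a fixed point at $g_*\simeq\alpha_p/\nu_p$. There equation~(\ref{eq:neff}) gives $n=2-g_*^2/4$. The relation $n=2/\nu$ then yields $\nu=1+g_*^2/8$, which is Ludwig's two-loop result~\cite{ludwig}.

We now compare with published data. For the parameters of reference~\cite{FM08}, $\sigma=1/4$ and $T_c=2.224$, the weak-disorder formula gives $1/g\approx31+\ln L$, up to an additive constant of order one. Between $L=20$ and $L=120$, equation~(\ref{eq:R}) therefore predicts a decrease of only about $10\%$. Halving $R_{\chi^{max}}$ would require $L$ of order $10^7$. This accounts for the apparent plateau. The effective exponents are $n=2+O(g^2)$, with $g^2\sim10^{-3}$, and $\nu=1/(1-g/2)\approx1.015$. The reported values are $1.98(3)$ and $1.010(12)$.

The supercell data of reference~\cite{ZGC} allow a rough test of equation~(\ref{eq:neff}). For site dilution at occupation $p=0.9$, the tabulated widths of $v=\coth(1/T_c^s)$ give $L^2\,\mathrm{Var}\,v=0.0611$ at $L=100$ and $0.0724$ at $L=1000$. Fluctuations in the number of vacancies would alone contribute $p(1-p)(dv/dp)^2\approx1.08$. We therefore read these data as referring to a fixed number of vacancies, although this is not stated there. Restoring the missing constant gives $d\ln V/d\ln L\approx0.0043$. For the same model, reference~\cite{HPPV} tabulates the temperature derivative of the correlation length ratio, which scales as $L^{1-g/2}$. Its values at $L=128$ and $512$ give $g\approx0.116$, so that $g^2/4\approx0.0034$. The sign and the approximate size agree. We have not computed the next correction, which is of relative order $g$.

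Finally, the elimination of $\xi_0$ used only translation invariance and the smallness of $g$. It therefore extends to small non-zero $\alpha_p$, where it gives $R_{\chi^{max}}\propto R_\chi(T_c)^2$. For $\alpha_p<0$, the maxima thus self-average as $L^{2\alpha_p/\nu_p}$, with twice the Aharony-Harris exponent. For $\alpha_p>0$, $R_{\chi^{max}}$ has a limit of order $g_*^2$, while $R_\chi(T_c)$ is of order $g_*$. This is in qualitative accord with the reduction by a factor of about $70$ seen in 3d~\cite{WD98}.

\section{Conclusions}
\label{sec:4}

In the present paper we have obtained the limit laws for the sample-dependent maxima of the 2d random bond Ising model. The uniform mode of the renormalized disorder displaces a peak without changing its height. It produces Gaussian pseudocritical temperatures, with $n=2$ and no logarithmic factor. The other modes act on the height only at second order. The relative variance of the susceptibility maximum therefore vanishes as $(\ln L)^{-2}$, and the violation of self-averaging reported for this model is a very slow transient.

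All asymptotic statements rely on the RG inputs of Section~\ref{sec:2}. We have expressed $B$ through response coefficients of the pure model, but have not evaluated it numerically or shown analytically that it is non-zero. The non-zero plateau of reference~\cite{FM08} indicates that it is. Our calculation does not cover the SAF model, where the random bonds also act as a random field on the stripe orientation~\cite{fernandez}, and no temperature shift can absorb such a field. The closed forms~(\ref{eq:amp}) and~(\ref{eq:V}) are open to a direct test with the exact supercell method.

\end{document}
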